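\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}

\begin{document}

\title[LCS structures on class VII surfaces]{Spherical shells and the classification of locally conformally symplectic structures on class VII surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify, up to conformal symplectomorphism, the locally conformally symplectic (LCS) structures which tame a compact complex surface with infinite cyclic fundamental group. This covers every class VII surface whose minimal model has positive second Betti number. Such a structure is determined by its Lee class and by $b_2$ areas, independently of the complex structure, and all positive areas occur. We also show that an LCS $4$-manifold with infinite cyclic fundamental group tames an integrable complex structure if and only if it contains a symplectic copy of a global spherical shell.
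\end{abstract}

\maketitle

\section{Introduction}

The last open case of the Enriques--Kodaira classification concerned the minimal surfaces of class VII with $b_2>0$. It has recently been shown by OpenAI~\cite{OAI}, with a detailed account by Li~\cite{Li}, that each of them contains a \emph{global spherical shell} (GSS), that is, a holomorphic copy of a neighbourhood of $S^3\subset\C^2$ with connected complement. These surfaces are therefore the ones constructed by Kato~\cite{Kato}.

Apostolov and Dloussky had proposed to approach class VII through conformal symplectic geometry. A non-degenerate $2$-form $\omega$ is \emph{locally conformally symplectic} (LCS) if $d\omega=\alpha\wedge\omega$ for a closed $1$-form $\alpha$, the \emph{Lee form}. It \emph{tames} an almost complex structure $J$ if $\omega(v,Jv)>0$ for $v\neq0$. They proved in \cite{AD1} that every compact complex surface $S$ is tamed by an LCS form, and studied in \cite{AD2,AD3} the set $\cT(S)\subset H^1_{dR}(S,\R)$ of the Lee classes of such forms. This set is a full ray for Hopf and Enoki surfaces, and a smaller half-line for hyperbolic Kato surfaces \cite[Theorem~1.3]{AD3}. Their Conjecture~A about $\cT(S)$ is a consequence of the GSS theorem.

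The Lee class is only the first invariant of an LCS structure, and two questions about the structures themselves remain.
\begin{itemize}
\item How many LCS $4$-manifolds arise from class VII surfaces, and what do they remember of the complex structure?
\item How can one recognize them among all LCS $4$-manifolds, which exist in abundance by the $h$-principles of \cite{EM,BM}?
\end{itemize}
We answer both questions when the fundamental group is $\Z$. In class VII, this leaves out only the secondary Hopf surfaces, the Inoue--Bombieri surfaces, and their blow-ups.

\smallskip
Let $M$ be a closed connected $4$-manifold with $b_1(M)=1$, and let $\hat M$ be the infinite cyclic cover defined by a generator of $H^1(M,\Z)$. A conformal class of LCS forms on $M$ is the same as a symplectic form $\Omega$ on $\hat M$, given up to a positive constant, such that
\begin{equation}\label{auto}
\gamma^*\Omega=c\,\Omega
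\end{equation}
for a generator $\gamma$ of the deck group and a constant $c>0$. We choose $\gamma$ so that $c\ge1$, and call $c$ the \emph{multiplier}. It encodes the Lee class. Two LCS manifolds are \emph{isomorphic} if there is a diffeomorphism $\phi$ with $\phi^*\omega'=e^f\omega$ for some function $f$. The lift of $\phi$ then takes $\Omega'$ to a constant multiple of $\Omega$.

For $c>1$, let $\cH(c)$ be the quotient of $\C^2\setminus\{0\}$ by $\gamma(z)=\sqrt c\,z$, with the LCS structure defined by the standard symplectic form $\omega_0$. Blow up $k$ distinct points of $\cH(c)$, and lift the exceptional curves to curves $E_1,\dots,E_k$ in the cover. For any $a=(a_1,\dots,a_k)\in\R_{>0}^k$ there is a K\"ahler form satisfying \eqref{auto} which gives $E_i$ the area $a_i$ (Lemma~\ref{blowup}). We denote the resulting LCS manifold by $\cH(c;a)$. Its isomorphism class does not depend on the choices (Proposition~\ref{hopf}).

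\begin{thm}\label{classification}
{\rm (a)} Let $S$ be a compact complex surface with $\pi_1(S)\cong\Z$ and $b_2(S)=k$, and let $\omega$ be any LCS form taming $S$. Then $(S,\omega)$ is isomorphic to $\cH(c;a)$ for some $c>1$ and $a\in\R^k_{>0}$.

{\rm (b)} For $a,a'\in\R^k_{>0}$, the LCS manifolds $\cH(c;a)$ and $\cH(c';a')$ are isomorphic if and only if $c=c'$ and
\[a'_{\sigma(i)}=t\,c^{m_i}a_i,\qquad i=1,\dots,k,\]
for some $t>0$, some permutation $\sigma$ and some integers $m_i$.
\end{thm}

This is a Torelli-type theorem. The numbers $c^ja_i$, $j\in\Z$, are the positive $\Omega$-areas of the classes of square $-1$ in $H_2(\hat S,\Z)$, so the invariants are cohomological. For $k\ge1$, the coordinates $\log a_i/\log c\in\R/\Z$ identify the set of isomorphism classes with
\[(1,\infty)\times (\R/\Z)^k\big/\big((\R/\Z)\times\mathfrak S_k\big),\]
where $\R/\Z$ acts by diagonal translation. In particular, the LCS structure does not detect whether $S$ is a blown-up Hopf surface, an Enoki surface or a hyperbolic Kato surface, nor whether $S$ is minimal. For example, all taming LCS forms with a given multiplier, on all surfaces with $\pi_1\cong\Z$ and $b_2=1$, are isomorphic.

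To answer the second question, we transpose Kato's definition.

\begin{defn}
A \emph{global symplectic shell} in an LCS $4$-manifold $(M,\omega)$ is an embedding of a neighbourhood of a round sphere $S^3\subset\R^4$ which pulls $\omega$ back to $e^f\omega_0$ for some function $f$, and such that the image of $S^3$ does not separate $M$.
\end{defn}

\begin{thm}\label{shell}
Let $(M,\omega)$ be a closed connected LCS $4$-manifold with $b_1(M)=1$. The following conditions are equivalent.
\begin{enumerate}
\item[\rm (i)] $\pi_1(M)\cong\Z$ and $\omega$ tames an integrable complex structure.
\item[\rm (ii)] $\omega$ tames a complex structure which admits a GSS.
\item[\rm (iii)] $(M,\omega)$ contains a global symplectic shell.
\item[\rm (iv)] $(M,\omega)$ is isomorphic to some $\cH(c;a)$.
\end{enumerate}
\end{thm}

Thus a symplectic condition near one hypersurface produces an integrable complex structure on all of $M$, for which $\omega$ is even locally conformally K\"ahler. The GSS theorem is used only for (i)$\Rightarrow$(ii). The conditions are not cohomological: for each $(c;a)$, Example~\ref{overtwisted} gives an LCS structure with the same multiplier and areas which fails them. For spheres which need not be round, we obtain the following.

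\begin{thm}\label{tight}
Let $(M,\omega)$ be a closed connected LCS $4$-manifold with $b_1(M)=1$ and multiplier $c$. Suppose that it contains a non-separating $3$-sphere of contact type whose contact structure is tight.
\begin{enumerate}
\item[\rm (a)] $\omega$ is connected by a path of LCS forms to one satisfying the conditions of Theorem~\ref{shell}. In particular, $M$ is diffeomorphic to $(S^1\times S^3)\,\sharp\,k\overline{\C P^2}$ with $k=b_2(M)$.
\item[\rm (b)] If $b_2(M)=0$, then for all large $m$ the $m$-fold cyclic cover of $(M,\omega)$ is isomorphic to $\cH(c^m)$.
\end{enumerate}
\end{thm}

Here our result is incomplete. We do not know whether the finite cover in (b) can be avoided, or whether (b) has an analogue for $b_2>0$.

Theorem~\ref{classification} is the conformal counterpart of McDuff's uniqueness theorem for blow-ups of rational surfaces~\cite{McD98}. The proofs combine Moser's argument in its LCS form (Banyaga~\cite{Ban}, Bande--Kotschick~\cite{BK}), Kato's deformation theorem~\cite{Kato}, and the Gromov--McDuff theory of fillings of $S^3$~\cite{Gr,McD90,McD91}. The stability of such structures under deformations of Kato surfaces was exploited by Brunella~\cite{B1,B2} and in \cite{AD1,AD2}. The additional observation is that the cover of a Hopf surface has no $2$-cycles, so that nothing sets a scale for the areas of exceptional curves. Hence every blow-up can be regarded as a small one, and no inflation is needed to pass from deformation to isotopy.

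\smallskip
Section~\ref{s:forms} contains three lemmas on automorphic forms. Theorem~\ref{classification} is proved in Section~\ref{s:complex}, and Theorems~\ref{shell} and~\ref{tight} in Section~\ref{s:shells}. Section~\ref{s:examples} gives a rigidity statement for universal covers and the non-complex examples.

\section{Automorphic forms and isotopies}\label{s:forms}

In this section $M$ is a closed $4$-manifold with $\pi_1(M)\cong\Z$, so that $\hat M$ is simply connected. We fix $\gamma$ and $c>0$. A form $\eta$ on $\hat M$ is \emph{automorphic} if $\gamma^*\eta=c\eta$. Almost complex structures on $M$ are identified with their lifts. Since $M$ is compact, the condition that an automorphic form tames $J$ is $C^0$-open in $J$.

\begin{lem}\label{primitive}
An automorphic $2$-form which is exact on $\hat M$ has an automorphic primitive.
\end{lem}

\begin{proof}
Write the form as $d\beta$. Then $\gamma^*\beta-c\beta$ is closed, so it equals $df$ for some function $f$. Split $f=f_++f_-$, where $f_+$ vanishes near the end of $\hat M$ approached by $\gamma^{-j}x$ as $j\to+\infty$, and $f_-$ vanishes near the other end. The sums in
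\[g=\sum_{j\ge1}c^{j-1}f_+\circ\gamma^{-j}-\sum_{j\ge0}c^{-j-1}f_-\circ\gamma^{j}\]
are locally finite, and $g\circ\gamma-cg=f$. Hence $\beta-dg$ is automorphic.
\end{proof}

\begin{lem}\label{moser}
Let $J_t$, $t\in[0,1]$, be a continuous path of almost complex structures on $M$, and let $A\in H^2(\hat M,\R)$. Suppose that each $J_t$ is tamed by a closed automorphic form in the class $A$. If $\Omega_0$ and $\Omega_1$ are such forms for $J_0$ and $J_1$, then they define isomorphic LCS structures on $M$.
\end{lem}

\begin{proof}
Suppose first that $\Omega_0$ and $\Omega_1$ tame the same $J$. By Lemma~\ref{primitive}, $\Omega_1-\Omega_0=d\beta$ with $\beta$ automorphic. The forms $\Omega_s=\Omega_0+s\,d\beta$, $s\in[0,1]$, tame $J$ and so are symplectic. The vector field $X_s$ defined by $\iota_{X_s}\Omega_s=-\beta$ is $\gamma$-invariant. It therefore descends to $M$ and has a flow $\phi_s$, which commutes with $\gamma$ and satisfies $\phi_s^*\Omega_s=\Omega_0$.

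In general, by openness and compactness, $[0,1]$ can be divided into finitely many closed intervals on each of which a single closed automorphic form in $A$ tames all the $J_t$. We apply the first case at each endpoint.
\end{proof}

The next lemma is the usual blow-up construction (see \cite{Tri} for locally conformally K\"ahler metrics), followed by a rescaling.

\begin{lem}\label{blowup}
Let $N$ be a closed $4$-manifold with $\hat N\cong S^3\times\R$. Let $J$ be an almost complex structure on $N$ which is tamed by a closed automorphic form $\Omega_N$ and is integrable near distinct points $p_1,\dots,p_k$. Let $\pi\colon M\to N$ be the complex blow-up at these points, and let $E_i\subset\hat M$ be lifts of the exceptional curves.

Then, for every $a\in\R^k_{>0}$, the induced almost complex structure on $M$ is tamed by a closed automorphic form $\Omega$ with $\int_{E_i}\Omega=a_i$. It can be chosen to be a constant multiple of $\pi^*\Omega_N$ outside small neighbourhoods of the exceptional curves, and to be K\"ahler if $\Omega_N$ is.
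\end{lem}

\begin{proof}
Take holomorphic coordinates $z$ centred at $\pi(E_i)$ and a cut-off function $\chi$ equal to $1$ near $z=0$. A positive multiple of $dd^c(\chi\log|z|^2)$, defined for $z\ne0$, extends to a smooth closed $(1,1)$-form $\eta_i$ on $\hat M$ with $\int_{E_i}\eta_i=1$. This form is supported near $E_i$. On a smaller neighbourhood of $E_i$ it is the pull-back of a Fubini--Study form, so it is semi-positive there and positive on $TE_i$. Set
\[\Omega=R\,\pi^*\Omega_N+\sum_{i=1}^k\sum_{j\in\Z}a_ic^j(\gamma^{-j})^*\eta_i,\qquad R>0.\]
This form is closed and automorphic, and $\int_{E_i}\Omega=a_i$ for every $R$. We have $\pi^*\Omega_N(v,Jv)\ge0$, with equality for $v\neq0$ only if $v$ is tangent to an exceptional curve. So $\Omega$ tames $J$ near the exceptional curves for every $R$. The rest of $\hat M$ is compact modulo $\gamma$, and $\Omega$ tames $J$ there when $R$ is large.
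\end{proof}

In this situation, the classes of the curves $\gamma^jE_i$ form a basis of $H_2(\hat M,\Z)$, in which the intersection form is minus the identity. A closed automorphic form has area $c^ja_i$ on $\gamma^jE_i$. Its class in $H^2(\hat M,\R)$ is therefore determined by $c$ and $a$.

\section{LCS structures on complex surfaces}\label{s:complex}

\subsection{Blown-up Hopf surfaces}
A \emph{primary Hopf surface} is the quotient of $\C^2\setminus\{0\}$ by a contraction. By \cite{Kod}, the contraction can be written as
\begin{equation}\label{normal}
F(z_1,z_2)=(\mu_1z_1+\tau z_2^m,\ \mu_2z_2),\qquad 0<|\mu_i|<1,\quad \tau(\mu_1-\mu_2^m)=0 .
\end{equation}
On such a surface and its blow-ups we put $\gamma=F^{-1}$. Theorem~1.3(b) of \cite{AD3} states that for these surfaces $\cT(S)$ is an open ray with vertex $0$. Equivalently, the constants $c$ for which $S$ is tamed by a closed form satisfying \eqref{auto} fill exactly one of the intervals $(0,1)$ and $(1,\infty)$.

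\begin{prop}\label{hopf}
Let $S$ be the blow-up of a primary Hopf surface at $k\geq0$ distinct points, with lifted exceptional curves $E_1,\dots,E_k$. Let $\Omega$ be a closed taming form satisfying \eqref{auto}, and put $a_i=\int_{E_i}\Omega$. Then $c>1$, $a_i>0$, and the LCS structure defined by $\Omega$ is isomorphic to $\cH(c;a)$, whatever the choices made in constructing the latter.
\end{prop}

\begin{proof}
The $a_i$ are positive because the $E_i$ are holomorphic.

Fix $c'>1$. In \eqref{normal}, first shrink $\tau$ to $0$, and then move both $\mu_i$ to $1/\sqrt{c'}$ inside the punctured unit disc. This gives a smooth family $N_t$, $t\in[0,1]$, of primary Hopf surfaces ending at $\cH(c')$. For each $t$, the $k$-tuples of points of $\C^2\setminus\{0\}$ with distinct images in $N_t$ form a connected manifold. We can thus carry the lifted centres along the family, so that they end at any prescribed $k$-tuple of this kind. Blowing up, we get a smooth family $S_t$ with $S_0=S$. By Ehresmann's theorem we regard it as a path $J_t$ of complex structures on the underlying manifold of $S$. The classes $[E_i]$ are constant along this path.

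Since taming is an open condition, the alternative between $(0,1)$ and $(1,\infty)$ is locally constant in both families $N_t$ and $S_t$. At $t=1$ the interval is $(1,\infty)$, by the existence of $\omega_0$ and Lemma~\ref{blowup}. Hence it is $(1,\infty)$ for all $t$. In particular $c>1$, and we now take $c'=c$.

Each $N_t$ is tamed by a closed form with multiplier $c$. By Lemma~\ref{blowup}, each $J_t$ is tamed by a closed automorphic form with areas $a_i$, that is, by one in the class $[\Omega]$. For $t=1$ we may take the form defining $\cH(c;a)$. Lemma~\ref{moser} concludes the proof.
\end{proof}

\subsection{Surfaces with a global spherical shell}
We use the following theorem of Kato~\cite[Theorem~1]{Kato}. A compact complex surface with a GSS is the central fibre of a smooth family over a disc whose other fibres are obtained from primary Hopf surfaces by finitely many successive blow-ups.

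\begin{prop}\label{gss}
If an LCS form $\omega$ tames a compact complex surface $S$ with a GSS, then $(S,\omega)$ is isomorphic to some $\cH(c;a)$.
\end{prop}

\begin{proof}
Trivialize Kato's family smoothly. The fixed form $\omega$ tames all the nearby complex structures, so it tames an iterated blow-up of a primary Hopf surface. Moving each centre slightly off the earlier exceptional curves is again an arbitrarily small deformation. Thus $\omega$ tames a blow-up of a primary Hopf surface at distinct points, and Proposition~\ref{hopf} applies.
\end{proof}

\begin{lem}\label{pi1}
A compact complex surface $S$ with $\pi_1(S)\cong\Z$ has a GSS.
\end{lem}

\begin{proof}
The minimal model $S_0$ has $\pi_1\cong\Z$ and $b_1=1$. Minimal surfaces with odd $b_1$ and non-negative Kodaira dimension are aspherical (see \cite{BHPV}), so $S_0$ is of class VII. If $b_2(S_0)=0$, it is a Hopf or an Inoue--Bombieri surface~\cite{Tel}. The latter are aspherical, so $S_0$ is a Hopf surface with infinite cyclic fundamental group. It is then primary~\cite{Kod} and has a GSS. If $b_2(S_0)>0$, it has a GSS by \cite{OAI,Li}. Finally, a shell can be narrowed so as to avoid finitely many points, so $S$ has a GSS as well.
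\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{classification}]
Part (a) follows from Lemma~\ref{pi1} and Proposition~\ref{gss}.

For (b), note that renumbering the points permutes the $a_i$. Replacing the lift $E_i$ by $\gamma^{m}E_i$ multiplies $a_i$ by $c^m$, and rescaling $\Omega$ multiplies all the $a_i$ by the same factor. None of these operations changes the LCS manifold. By Proposition~\ref{hopf}, the stated condition is therefore sufficient.

Conversely, an isomorphism lifts to an orientation-preserving diffeomorphism $\hat\phi$ of the covers with $\hat\phi^*\Omega'=t\Omega$, $t>0$. It conjugates the deck groups and preserves the factor by which each deck transformation scales the form. Hence $c=c'$ and $\hat\phi\circ\gamma=\gamma'\circ\hat\phi$. The classes of square $-1$ and positive area in $H_2(\hat M,\Z)$ are exactly the $[\gamma^jE_i]$. So $\hat\phi_*[E_i]=[\gamma'^{-m_i}E'_{\sigma(i)}]$ for a permutation $\sigma$ and integers $m_i$. Comparing areas gives $ta_i=c^{-m_i}a'_{\sigma(i)}$.
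\end{proof}

\section{Symplectic shells}\label{s:shells}

Write $B(r)=\{\pi|z|^2\le r\}\subset\C^2$. An \emph{exceptional sphere} is an embedded symplectic sphere of self-intersection $-1$. We need the following results.

\begin{enumerate}
\item[\rm (S1)] (McDuff~\cite{McD90}) Let $V$ be a closed connected symplectic $4$-manifold containing an embedded symplectic sphere $\ell$ with $\ell^2=1$. Every family of disjoint exceptional spheres in $V\setminus\ell$ extends to a finite maximal one. Blowing down a maximal family turns $(V,\ell)$ into $\C P^2$, with a multiple of the Fubini--Study form, and a line.
\item[\rm (S2)] (Gromov~\cite{Gr}, McDuff; see \cite[Theorem~9.4.2]{MSJ}) Let $X$ be a connected symplectic $4$-manifold without exceptional spheres. Suppose that the complement of a compact set $K$ is identified symplectically with $\R^4\setminus B(r)$. Then there is a symplectomorphism $X\to\R^4$ which agrees with this identification outside any given neighbourhood of $K$.
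\item[\rm (S3)] (McDuff~\cite{McD91,McD98}) The space of symplectic embeddings of $B(r)$ into the interior of $B(r')$ is path connected.
\item[\rm (S4)] (McDuff--Polterovich~\cite{MP}; see \cite[Section~7.1]{MS}) Blowing down an exceptional sphere of area $a$ replaces it by an embedded ball $\psi(B(a))$, and the original manifold is the symplectic blow-up along $\psi$. Let $J$ be a tamed almost complex structure on the blow-down which equals the push-forward of the standard structure near $\psi(B(a))$. Then this symplectic blow-up is realized on the complex blow-up of $J$ at $\psi(0)$, by a taming form which is unchanged away from the ball.
\end{enumerate}

\begin{proof}[\bf Proof of Theorem~\ref{shell}]
The implication (i)$\Rightarrow$(ii) is Lemma~\ref{pi1}, the implication (ii)$\Rightarrow$(iv) is Proposition~\ref{gss}, and (iv)$\Rightarrow$(i) is clear.

For (iv)$\Rightarrow$(iii), construct $\cH(c;a)$ using points which do not lie on the image of $\partial B(1)$. By Lemma~\ref{blowup}, we can take $\Omega$ to be a constant multiple of $\omega_0$ near $\partial B(1)$. This is a global symplectic shell.

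It remains to prove (iii)$\Rightarrow$(iv).

\smallskip
\emph{Step 1: filling the fundamental domain.} Let $\Sigma\subset M$ be the central sphere of the shell. It is connected, two-sided and non-separating, so it is dual to a generator of $H^1(M,\Z)$. Thus $\hat M$ is a chain of copies of the connected manifold obtained by cutting $M$ along $\Sigma$.

Lift the shell to $\hat M$. After rescaling, we obtain a symplectic embedding $\iota$ of a neighbourhood of $\partial B(1)$ into $(\hat M,\Omega)$. Put $\Sigma_0=\iota(\partial B(1))$. Let $\delta\in\{\gamma,\gamma^{-1}\}$ take $\Sigma_0$ to the next lift of $\Sigma$ on the side $\pi|z|^2>1$, and write $\delta^*\Omega=\mu\Omega$. Let $W$ be the region between $\Sigma_0$ and $\delta\Sigma_0$. The map
\begin{equation}\label{outer}
z\longmapsto\delta\big(\iota(z/\sqrt\mu)\big)
\end{equation}
is a symplectic embedding of a neighbourhood of $\partial B(\mu)$, and $W$ lies on its inner side.

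Collapse the Hopf circles on both boundary components of $W$, that is, perform symplectic cuts. We obtain a closed symplectic manifold $V$. In it, $\delta\Sigma_0$ has become a sphere $\ell$ with $\ell^2=1$ and area $\mu$, and $\Sigma_0$ has become an exceptional sphere $E_0$ of area $1$. Moreover, $V\setminus(\ell\cup E_0)$ is the interior of $W$.

By (S1), extend $E_0$ to a maximal family $E_0,E_1,\dots,E_k$ in $V\setminus\ell$. The spheres $E_1,\dots,E_k$ lie in the interior of $W$. Let $a_1,\dots,a_k$ be their areas, and let $W'$ be obtained from $W$ by blowing them down. Blowing down $E_0$ amounts to gluing $B(1)$ along $\Sigma_0$ by means of $\iota$. By (S1), the interior of
\[X=B(1)\cup_{\iota}W'\]
is symplectomorphic to the complement of a line of area $\mu$ in $\C P^2$, which is the interior of $B(\mu)$. Comparing volumes gives $\mu>1$. Hence $\delta=\gamma$ and $\mu=c$.

\smallskip
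\emph{Step 2: the blow-down is $\cH(c)$.} Glue the exterior of $B(c)$ to $X$ by \eqref{outer}. The result is diffeomorphic to $\R^4$, so it has no exceptional spheres. By (S2), there is a symplectomorphism $\Phi\colon X\to B(c)$ which is inverse to \eqref{outer} near the boundary.

For small $\varepsilon>0$, the ball $B(1)\subset X$ together with the collar given by $\iota$ is a copy of $B(1+\varepsilon)$. So $\Phi$ restricts to a symplectic embedding of $B(1+\varepsilon)$ into the interior of $B(c)$. By (S3), this embedding is symplectically isotopic to the inclusion. As the ball is simply connected, the isotopy extends to a Hamiltonian isotopy with compact support in the interior of $B(c)$. Composing with it, we may assume that $\Phi$ is the identity on $B(1+\varepsilon)$.

Now $\Phi$ identifies $W'$ with $\{1\le\pi|z|^2\le c\}$. By \eqref{outer}, it turns the gluing map $\gamma$ between the two boundary collars into $z\mapsto\sqrt c\,z$. Consequently, $(M,\omega)$ is the symplectic blow-up of $\cH(c)$ along disjoint balls $\psi_i(B(a_i))$ contained in $\{1<\pi|z|^2<c\}$. In particular, $\pi_1(M)\cong\Z$.

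\smallskip
\emph{Step 3: identification of the blow-up.} Let $J_{\rm st}$ be the standard complex structure of $\C^2$, and put $p_i=\psi_i(0)$. The germ of $\psi_i$ at $0$ is isotopic to the translation by $p_i$ through symplectic germs sending $0$ to $p_i$. Indeed, rescaling deforms it to its linear part, and ${\rm Sp}(4,\R)$ is connected. We apply a Hamiltonian isotopy supported near the $p_i$ and extended $\gamma$-equivariantly, and may then assume that each $\psi_i$ is a translation near $0$.

Choose a $\gamma$-invariant almost complex structure $J$ on $\C^2\setminus\{0\}$ which is tamed by $\omega_0$ and equals $(\psi_i)_*J_{\rm st}$ near $\psi_i(B(a_i))$. By (S4), we can identify $M$ with the complex blow-up of $(\cH(c),J)$ at the points $p_i$, in such a way that $\Omega$ tames the induced structure and has areas $a_i$.

We have $J=J_{\rm st}$ near each $p_i$. The complex structures tamed by a linear symplectic form make up a contractible space. Hence $J$ is joined to $J_{\rm st}$ by a path $J_t$ of $\gamma$-invariant, $\omega_0$-tamed structures which are all equal to $J_{\rm st}$ near the $p_i$. They induce a path of almost complex structures on $M$. By Lemma~\ref{blowup}, each of these is tamed by a closed automorphic form in the class $[\Omega]$. For the last one we may take the form defining $\cH(c;a)$. By Lemma~\ref{moser}, $(M,\omega)$ is isomorphic to $\cH(c;a)$.
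\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{tight}]
Let $\Sigma_0\subset\hat M$ be a lift of the sphere. It has a collar $\Sigma_0\times(-\varepsilon,\varepsilon)$ on which $\Omega=d(e^t\eta)$, where $\eta$ is a tight contact form. By Eliashberg's uniqueness theorem~\cite{El92}, $(\Sigma_0,\eta)$ is the boundary of a star-shaped domain in $\R^4$ with its standard contact form. Its symplectization $(\Sigma_0\times\R,d(e^t\eta))$ is therefore $(\R^4\setminus\{0\},\omega_0)$.

(a) Let $\delta$ be the generator taking $\Sigma_0$ to the next lift on the side $t>0$, and write $\delta^*\Omega=\mu\Omega$. Choose a non-decreasing function $\kappa(t)$ equal to $0$ near $-\varepsilon$ and to $1$ near $\varepsilon$. For $s\ge0$, set $\Omega_s=d(e^{t+s\kappa(t)}\eta)$ on the collar, and $\Omega_s=e^s\Omega$ between the collar and its image under $\delta$. Extend $\Omega_s$ to $\hat M$ by the rule $\delta^*\Omega_s=\mu e^s\Omega_s$. This defines a smooth path of LCS structures on $M$ starting at $\omega$.

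With the form $\Omega_s$, the collar is the part $-\varepsilon<t<\varepsilon+s$ of the symplectization. For large $s$ it contains a round sphere isotopic to $\Sigma_0$. This is a global symplectic shell, and Theorem~\ref{shell} applies.

(b) By (a), $M\cong S^1\times S^3$. Hence $c>1$, as $M$ has no symplectic form, and $H^2(\hat M,\R)=0$. By Lemma~\ref{primitive}, $\Omega=d\lambda$ with $\lambda$ automorphic. On the collar, $\lambda-e^t\eta$ is exact. After subtracting from $\lambda$ the differential of an automorphic function, we may assume that $\lambda=e^t\eta$ near $\Sigma_0$.

The Liouville vector field $\xi$, defined by $\iota_\xi\Omega=\lambda$, is $\gamma$-invariant and hence complete. It is transverse to $\Sigma_0$, which separates $\hat M$, so each trajectory meets $\Sigma_0$ at most once. Its flow therefore embeds the whole symplectization of $\Sigma_0$ in $\hat M$. In particular, $\hat M$ contains a symplectic copy of a neighbourhood of a round sphere, and this sphere is isotopic to $\Sigma_0$. For large $m$, a compact neighbourhood of the sphere embeds in $\hat M/\langle\gamma^m\rangle$, where it is a global symplectic shell. This cover has $b_2=0$ and multiplier $c^m$, so it is isomorphic to $\cH(c^m)$ by Theorem~\ref{shell}.
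\end{proof}

\section{Universal covers and examples}\label{s:examples}

When $b_2>0$, the symplectic universal cover determines the LCS manifold up to commensurability. This fails for $b_2=0$, since all the $\cH(c)$ have the same cover.

\begin{cor}\label{rigidity}
Let $\omega$ and $\omega'$ be LCS forms taming compact complex surfaces $S$ and $S'$ with fundamental group $\Z$ and $b_2>0$. Their universal covers are symplectomorphic, up to a positive constant factor, if and only if $(S,\omega)$ and $(S',\omega')$ have isomorphic finite covers.
\end{cor}

\begin{proof}
One direction is clear. For the other, write $(S,\omega)\cong\cH(c;a)$. Let $\Lambda$ be the multiset of the logarithms of the positive areas of the classes of square $-1$ in $H_2(\hat S,\Z)$. It consists of the numbers $\log a_i+j\log c$, so it is non-empty, locally finite and invariant under translation by $\log c$. Define $\Lambda'$ and $c'$ in the same way.

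If the covers are symplectomorphic up to scale, we can rescale $\Omega'$ so that $\Lambda=\Lambda'$. The group of translations preserving $\Lambda$ is discrete and contains $\log c$ and $\log c'$. Hence $c^m=(c')^{m'}$ for some positive integers $m$ and $m'$. The $m$-fold cover of $S$ and the $m'$-fold cover of $S'$ then have the same multiplier. For both, the logarithms of the areas are given by $\Lambda$ modulo $m\log c$. They are isomorphic by Theorem~\ref{classification}.
\end{proof}

\begin{example}\label{overtwisted}
Fix $c>1$ and $a\in\R^k_{>0}$. Let $\eta$ be an overtwisted contact form on $S^3$. Consider $d(e^t\eta)$ on $S^3\times\R$, with $\gamma(x,t)=(x,t+\log c)$. Choose an invariant tamed almost complex structure which is integrable near $k$ points of the quotient, none of them on the image of $S^3\times\{0\}$. Lemma~\ref{blowup} gives an LCS structure $\omega$ on $(S^1\times S^3)\,\sharp\,k\overline{\C P^2}$ with the same multiplier and areas as $\cH(c;a)$. In its universal cover, $Y=S^3\times\{0\}$ is an overtwisted hypersurface of contact type.

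No finite cover of $\omega$ tames an integrable complex structure. Otherwise, by Theorem~\ref{shell}, $Y$ would lie between two lifts of a global symplectic shell. Cap off the region between these lifts by a ball on the inner side and by a symplectic cut on the outer side. We obtain a closed symplectic manifold which is separated by $Y$, and one of the two sides is a strong filling of $Y$. This contradicts the tightness of fillable contact structures~\cite{Gr,El90}.
\end{example}

\end{document}
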